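# Universal conformal metrics of constant curvature beyond simply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all open Riemann surfaces that carry a universal conformal metric of constant curvature $c\ge0$. For $c<0$ we determine all such hyperbolic plane domains $\Omega$ among those for which $\Omega/\operatorname{Aut}(\Omega)$ has finitely many ends. The answer depends on the sign of the curvature: $\mathbb C\setminus(\mathbb Z+i\mathbb Z)$ has universal metrics of every curvature, while $\mathbb C\setminus\mathbb Z$ has them exactly for $c\ge 0$.

## 1. Results

Let $X$ be an open Riemann surface. Let $\Lambda_c(X)$ be the space of smooth conformal metrics of curvature $c$ on $X$, with the topology of locally uniform convergence. A metric $\lambda\in\Lambda_c(X)$ is *universal* if $\{g^*\lambda: g\in\operatorname{Aut}(X)\}$ is dense in $\Lambda_c(X)$.

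**Previous results.** Pohl and Roth [PR, Theorem 1.6] proved that universal metrics exist on every simply connected plane domain, with $\mathbb C$ excluded if $c<0$; see also [P]. For $c=0$ they also treated infinitely connected domains [PR, §2.4]. They point out that their method for $c\neq0$ needs simple connectivity.

The corresponding problem for holomorphic functions was solved by Bernal-González and Montes-Rodríguez [BM] for plane domains, and studied in [Mo] for Riemann surfaces. Forstnerič [F] developed approximation theory for holomorphic immersions $X\to\mathbb{CP}^1$, which correspond to spherical metrics with trivial monodromy. I know of no earlier universality theorem for $c\ne0$ on a multiply connected surface.

**Theorem A.** *Let $X$ be an open Riemann surface and $c\ge0$. Then $\Lambda_c(X)$ contains a universal metric if and only if $\operatorname{Aut}(X)$ is noncompact and $X$ does not have exactly two ends. For a plane domain, this means that the automorphism group is noncompact and the domain is not conformally equivalent to $\mathbb C^*$.*

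Call a compact set $K\subset X$ *Runge* if no component of $X\setminus K$ is relatively compact. Theorem A rests on the following result, which allows arbitrary monodromy.

**Theorem B.** *Let $c\geq0$ and let $K\subset X$ be Runge. Every conformal metric of curvature $c$ defined near $K$ is a uniform limit on $K$ of metrics in $\Lambda_c(X)$.*

For $c<0$, Theorem B is false by Ahlfors' lemma, and a new obstruction to universality appears. Call a domain *exceptional* if it is conformally equivalent to $\mathbb C\setminus E$, where $E=E+1$ is a nonempty closed subset of a horizontal strip and the integer translations have finite index in $\operatorname{Aut}(\mathbb C\setminus E)$. An example is $\mathbb C\setminus\mathbb Z$, whose automorphisms are $z\mapsto\pm z+n$.

**Theorem C.** *Let $c<0$ and let $\Omega$ be a hyperbolic plane domain.*

*(a) $\Lambda_c(\Omega)$ contains a universal metric if $\Omega$ is invariant under a rank two lattice of translations. The same holds if $\Omega\subset\mathbb C^*$ is invariant under $z\mapsto\kappa z$, $|\kappa|>1$, and contains a Jordan curve around $0$.*

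*(b) If $\Omega$ is exceptional, then $\Lambda_c(\Omega)$ contains no universal metric.*

*(c) Suppose that $\Omega/\operatorname{Aut}(\Omega)$ has finitely many ends (possibly none). Then $\Lambda_c(\Omega)$ contains a universal metric if and only if $\operatorname{Aut}(\Omega)$ is noncompact and $\Omega$ is not exceptional.*

No boundary regularity is assumed. Theorem C does not decide the case $c<0$ when the quotient has infinitely many ends and neither (a) nor (b) applies.

Taking logarithms of densities identifies $\Lambda_c(X)$ with a closed subset of $C(X)$, so it is a Polish space. As in [PR], we use Birkhoff's criterion [G, Theorem 1]: universal metrics form a dense $G_\delta$ set if the action is *topologically transitive*, that is, if every nonempty open set has a translate meeting any other given nonempty open set. We use standard elliptic theory [GT] and potential theory [R] freely.

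## 2. Proof of Theorem B

By [GN] there is a holomorphic immersion $z:X\to\mathbb C$. We use it as a local coordinate and write metrics as $\lambda|dz|$. For $c=0$, the theorem is the harmonic Runge theorem [N, §3.10] applied to $\log\lambda$. By scaling, it remains to treat $c=4$.

We combine the differential equation method of [PR] with a nonabelian form of the period correction of [GN]. We also use the Mergelyan–Bishop theorem [Bi]: a continuous function on a Runge set, holomorphic in its interior, is a uniform limit of functions in $\mathcal O(X)$.

Consider the equation
$$dF=\begin{pmatrix}0&1\\ q&0\end{pmatrix}F\,dz,\qquad F\in SL_2(\mathbb C).\tag{1}$$
Let $q$ be holomorphic, let $(y_1,y_2)$ be the first row of $F$, and put $h=y_2/y_1$. Then
$$\lambda_F=\frac1{|y_1|^2+|y_2|^2}=\frac{|h'|}{1+|h|^2}$$
has curvature $4$. By Liouville's theorem, every metric $\lambda$ of curvature $4$ is locally of this form. We then call $F$ a *frame* of $\lambda$. The metric determines $q$, and it determines $F$ up to right multiplication by $SU(2)$. Conversely, a solution germ defines a single-valued metric on a connected open set if all its monodromies $F\mapsto FM$ have $M\in SU(2)$.

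For a smooth arc $e\subset X$ and $q\in C(e)$, let $T_e(q)$ be the terminal value of the solution of (1) along $e$ with initial value $I$.

**Lemma 1.** *(i) The holomorphic map $T_e:C(e)\to SL_2(\mathbb C)$ has surjective differential everywhere, even on variations vanishing near the endpoints.*

*(ii) Every matrix in $SL_2(\mathbb C)$ equals $T_e(q)$ for some $q$ with prescribed values at the endpoints.*

*Proof.* (i) Variation of constants gives
$$T_e^{-1}\,\delta T_e=\int_e\delta q\begin{pmatrix}-y_1y_2&-y_2^2\\ y_1^2&y_1y_2\end{pmatrix}dz .$$
Since $\det F=1$, the ratio $y_2/y_1$ is nonconstant. So $y_1^2,y_1y_2,y_2^2$ are linearly independent on $e$, and these integrals fill $\mathfrak{sl}_2(\mathbb C)$.

(ii) We first show that the attainable matrices are dense. Put $U(d)=\begin{pmatrix}1&d\\0&1\end{pmatrix}$ and $L(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}$. Divide $e$ by three points into arcs with $z$-increments $d_0,\dots,d_3$, where $d_1d_2\ne0$. Let $q\,dz$ approximate point masses $a_1,a_2,a_3$ at these points by narrow bumps, and match the endpoint values on shrinking subarcs. Then $T_e(q)$ tends to
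$$U(d_3)\,L(a_3)\,\big[U(d_2)L(a_2)U(d_1)\big]\,L(a_1)\,U(d_0).$$
The upper right entry of the bracket is $d_1+d_2+a_2d_1d_2$, which is arbitrary. When it is nonzero, the factors $L(a_1)$ and $L(a_3)$ adjust the two diagonal entries arbitrarily. This proves density.

Now halve $e$ and prescribe $q=0$ at the midpoint. The attainable set $R_1$ of the first half is open by (i), and the attainable set $R_2$ of the second half is dense. So $TR_1^{-1}$ meets $R_2$ for every $T\in SL_2(\mathbb C)$. ∎

Let $\lambda$ be given near $K\neq\emptyset$. Enlarging $K$ slightly, assume it is a Runge set consisting of finitely many disjoint smoothly bounded domains. Let $K_1$ be a connected, smoothly bounded Runge set containing $K$ in its interior. It suffices to approximate $\lambda$ by metrics defined near $K_1$. One then iterates along an exhaustion of $X$, with summable errors in $\log\lambda$.

Every component of $K_1\setminus K$ meets $\partial K_1$. Hence $K_1$ deformation retracts onto a set $\Sigma$ obtained by attaching finitely many disjoint smooth arcs to $K$. In turn, $\Sigma$ deformation retracts onto a finite piecewise smooth graph $\Xi$ through a point $o\in K$. Both $\Sigma$ and $\Xi$ are Runge.

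By Lemma 1(ii), extend the coefficient $q$ of $\lambda$ continuously from $K$ to $\Sigma$ so that transport along each attached arc takes frames of $\lambda$ to frames of $\lambda$. Fix a frame $F_0$ at $o$. Its continuation along any path in $\Sigma$ ending in $K$ is a frame of $\lambda$. In particular, all its monodromies are unitary.

A spanning tree of $\Xi$ gives free generators $\gamma_1,\dots,\gamma_n$ of $\pi_1(K_1,o)$. Each traverses once an edge not used by the others. For $p\in C(\Xi)$, let $\mathcal M(p)\in SL_2(\mathbb C)^n$ be the tuple of monodromies along these loops, with coefficient $p$ and initial value $F_0$.

By Lemma 1(i), $d\mathcal M_q$ is surjective. By Mergelyan–Bishop on $\Xi$, there are therefore $q_1,\dots,q_{3n}\in\mathcal O(X)$ such that $t\mapsto\mathcal M(q+\sum t_jq_j)$ is biholomorphic near $0\in\mathbb C^{3n}$. Choose $p_k\in\mathcal O(X)$ converging to $q$ uniformly on $\Sigma$. For large $k$ there are $t^k\to0$ with
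$$\mathcal M\Big(p_k+\sum_j t_j^kq_j\Big)=\mathcal M(q)\in SU(2)^n.$$
With initial value $F_0$, these coefficients define metrics of curvature $4$ near $K_1$. By continuous dependence in (1), they converge to $\lambda$ uniformly on $K$. ∎

## 3. Proof of Theorem A

Call a sequence $g_n\in\operatorname{Aut}(X)$ *run-away* if, for each compact $K$, we have $g_nK\cap K=\emptyset$ for all large $n$. On $\mathbb C$, translations provide such a sequence. On every other open surface, $\operatorname{Aut}(X)$ acts properly, so any sequence leaving all compact subsets of the group is run-away. The following topological argument is in the spirit of [BM, Mo].

Let $(g_n)$ be run-away and let $K$ be a connected, smoothly bounded Runge set. Choose a connected compact neighbourhood $K'$ of $K$ that meets each component of $X\setminus K$ in a path connected set. For large $n$ we have $K'\cap g_nK'=\emptyset$.

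Let $U$ be the component of $X\setminus K$ containing $g_nK'$. After passing to a subsequence, $U$ is independent of $n$. Let $U_n$ be the component of $X\setminus g_nK$ containing $K'$, and put $D_n=U\cap U_n$. Then:

- $D_n$ is connected, because a path in $U$ that leaves $U_n$ can be rerouted inside $g_nK'\cap U_n$.
- Every other component of $X\setminus(K\cup g_nK)$ is a component of $X\setminus K$ or of $X\setminus g_nK$, so it is not relatively compact.
- For fixed large $m$ and all sufficiently large $n$, we have $g_mK\subset D_n$. Indeed, $g_nK$ eventually misses a connected compact set containing $K\cup g_mK$.

**Sufficiency.** If $X$ has one end, then $D_n=X\setminus(K\cup g_nK)$. If $X$ has at least three ends, take $K$ so large that $X\setminus K$ has at least three components. Then some component of $X\setminus g_mK$ misses both $K$ and $g_nK$, and so lies in $D_n$.

In both cases $D_n$ is not relatively compact, so $K\cup g_nK$ is Runge. Given $\lambda,\mu\in\Lambda_c(X)$, Theorem B yields a metric close to $\lambda$ on $K$ and to $(g_n^{-1})^*\mu$ on $g_nK$. As $K$ can be arbitrarily large, the action is topologically transitive.

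**Necessity.** By Theorem B, every nonempty open subset of $\Lambda_c(X)$ contains metrics that are arbitrarily large at some fixed point. So compact subsets of $\Lambda_c(X)$ are nowhere dense. If $\lambda$ is universal, it follows that $g_n^*\lambda\to\lambda$ for a sequence $g_n$ leaving all compact subsets of $\operatorname{Aut}(X)$. In particular, the group is noncompact.

Suppose $X$ has two ends. Let $\lambda_0$ be its hyperbolic metric, or $|dz/z|$ if $X=\mathbb C^*$. Denote the curvature of $\lambda_0$ by $c_0\in\{-1,0\}$. Then $u=\log(\lambda_0/\lambda)$ satisfies $\Delta_{\lambda_0}u=-c_0+ce^{-2u}$.

If $c=c_0=0$, the absolute value of the flux of $u$ through the unit circle is a continuous, invariant, nonconstant function on $\Lambda_0(\mathbb C^*)$. This rules out a dense orbit.

Otherwise $\Delta_{\lambda_0}u>0$. Take $K$ separating the two ends. Then $D_n$ is relatively compact. Since $u\circ g_n\to u$ in $C^1(K)$, the flux of $u$ through $\partial D_n$ stays bounded. But as $n\to\infty$, the set $D_n$ contains arbitrarily many disjoint sets $g_mK$. The integrals of $\Delta_{\lambda_0}u$ over these tend to $\int_K\Delta_{\lambda_0}u>0$. This contradicts Green's formula. ∎

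## 4. Negative curvature: preliminaries

From now on $c=-1$ and $\Omega$ is hyperbolic. The symbols $\Delta,\nabla,d$ refer to the hyperbolic metric $\lambda_\Omega$. The metric $e^{-u}\lambda_\Omega$ has curvature $-1$ exactly when
$$\Delta u=f(u),\qquad f(t)=1-e^{-2t}.\tag{2}$$
Let $S$ be the set of solutions on $\Omega$. They are nonnegative by Ahlfors' lemma, and pullback becomes $u\mapsto u\circ g$. We need three standard facts.

**(F1)** The difference $w$ of two nonnegative solutions satisfies $\Delta w=Vw$ with $0<V\le2$. So $w^+$ and $w^-$ are subharmonic. If $w\ge0$ on a domain and $w$ vanishes somewhere, then $w\equiv0$. Harnack's inequality and gradient estimates on the universal cover give an absolute constant $M$ with
$$|\nabla u|\le Mu,\qquad u(z')\le e^{Md(z,z')}u(z)\qquad(u\in S).\tag{3}$$
A sequence of nonnegative solutions on domains exhausting $\Omega$, bounded at one point, has a subsequence converging to an element of $S$.

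**(F2)** On a smoothly bounded domain $D\Subset\Omega$, the Dirichlet problem for (2) with continuous nonnegative data has a unique solution. It is nonnegative, depends continuously on the data, and obeys the comparison principle. Since $f\le1$, it is at least the harmonic extension of the data minus a constant depending only on $D$.

**(F3)** If $v\in S$ and $v\le A$ on the hyperbolic ball of radius $r$ about $z$, then $v(z)\le A/\varphi_A(r)$, where $\varphi_A(r)\to\infty$ as $r\to\infty$. Indeed, $\Delta v\ge(f(A)/A)v$ there, and one compares with the radial eigenfunction $\varphi_A$ on the universal cover.

**Lemma 2 (gluing).** *There is an absolute constant $C_0$ with the following property. If $u,v\in S$ and $\min(u,v)\le\varepsilon$ on $\Omega$, where $0<\varepsilon\le1/(2C_0)$, then some $w\in S$ satisfies*
$$\max(u,v)\le w\le\max(u,v)+C_0\varepsilon.$$

*Proof.* Choose a smooth convex $\psi$ with $\psi=0$ on $[0,2\varepsilon]$, with $\psi(t)=t-3\varepsilon$ for $t\ge4\varepsilon$, and with $\psi''\le1/\varepsilon$. Put $C_0=8+16M^2$ and
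$$s=\psi(u)+\psi(v)+C_0\varepsilon.$$
Near each point, one of $\psi(u),\psi(v)$ vanishes identically, say the second. Hence $\max(u,v)\le s\le\max(u,v)+C_0\varepsilon$.

Where $u\ge4\varepsilon$, we have $\Delta s=f(u)\le f(s)$. Elsewhere, (3) gives
$$\Delta s\le 2u+M^2u^2/\varepsilon\le C_0\varepsilon\le f(C_0\varepsilon)\le f(s).$$
So $s$ is a supersolution. Solve (2) with boundary values $s$ on an exhaustion of $\Omega$. The solutions lie between $\max(u,v)$ and $s$. Take a convergent subsequence. ∎

We write $z=x+iy$.

**Lemma 3.** *Suppose $\Omega\supset\{y>b-1\}$. Let $\lambda=e^{-u}\lambda_\Omega$ with $u\in S$, and put $\sigma=-\log\lambda$. On $\{y\ge b\}$, the function $\sigma$ is superharmonic and $\sigma\ge u$. There is a number $a(\lambda)\ge0$, unchanged by horizontal translations, such that for $t>0$*
$$0\le\ \sigma(i(b+t))-a(\lambda)t-\frac1\pi\int_{\mathbb R}\frac{t\,\sigma(x+ib)}{x^2+t^2}\,dx\ \le\log(1+t).$$
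*In particular, $\sigma(i(b+t))=O(t)$ as $t\to\infty$.*

*Proof.* At height $y=b+t$ we have $\lambda\le\lambda_\Omega\le1/(1+t)$. So $\sigma\ge u\ge0$. The Euclidean Laplacian of $\sigma$ is $-\lambda^2$, and that of $\log(1+t)$ is $-(1+t)^{-2}$. Hence the Green potential in the Riesz decomposition of $\sigma$ on $\{y>b\}$ is at most $\log(1+t)$. Apply the Herglotz representation to the harmonic part, and let $a(\lambda)$ be the coefficient of $t$. ∎

## 5. Proof of Theorem C(b)

Let $\Omega=\mathbb C\setminus E$ be as in the definition of an exceptional domain. We may assume $\mathbb Z\subset E\subset\{|y|\le b-1\}$.

By periodicity, $d(x+ib,x-ib)$ and $\log\lambda_\Omega(x\pm ib)$ are bounded. So (3) gives $\sigma(x+ib)\le C(\sigma(x-ib)+1)$, with $C$ independent of $\lambda$. Applying Lemma 3 in both half-planes, we obtain, with $a=a(\lambda)$,
$$at\le\sigma(i(b+t))\le at+C\big(\sigma(-i(b+t))+1\big)+\log(1+t)\qquad(t>0).\tag{4}$$
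All integer translates of $\lambda$ satisfy (4) with the same $a$. Hence so do all their limits.

For $m\ge2$, let $\mu_m\in\Lambda_{-1}(\Omega)$ be the pullback under $\zeta=e^{2\pi iz/m}$ of the hyperbolic metric of $\mathbb C\setminus\{\zeta^m=1\}$. That metric is regular at $0$ and has a cusp at $\infty$. Thus, as $t\to\infty$,
$$-\log\mu_m(i(b+t))=2\pi t/m+O(1),\qquad-\log\mu_m(-i(b+t))=O(\log t).$$
So $\mu_m$ satisfies (4) only for $a=2\pi/m$. The closure of a translation orbit therefore contains at most one $\mu_m$. An $\operatorname{Aut}(\Omega)$-orbit is a finite union of translation orbits, so it is not dense. ∎

## 6. Existence on periodic domains

Let $\mathbb H$ be the upper half-plane. We consider a flat surface $Z$, a group $\Gamma$ of isometries of $Z$, and a $\Gamma$-invariant domain $\Omega\subsetneq Z$, in one of three settings.

- **(L)** $Z=\mathbb C^*$ with metric $|dz/z|$, and $\Gamma=\langle z\mapsto\kappa z\rangle$ with $|\kappa|>1$.
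- **(T)** $Z=\mathbb C$, and $\Gamma$ is a rank two lattice of translations.
- **(P)** $Z=\mathbb C$, $\Gamma=\langle z\mapsto z+1\rangle$, and $\{y>b-1\}\subset\Omega\subset\mathbb H$.

Fix $o\in\Omega$, and let $B_R$ be the open flat ball of radius $R$ about $o$. In (L) and (T), let $Q$ be a compact set with $\Gamma Q=Z$. In (P), let $Q=[0,1]\times[0,b]$.

### 6.1 Holes and tameness

A *hole* is an open set $N\Subset Z$ with $\partial N\subset\Omega$ and $N\not\subset\Omega$.

For open $D\subset Z$, let $\mathcal W(D)$ be the class of nonnegative subharmonic functions on $D$ that vanish on $D\setminus\Omega$ outside a polar set. We identify them with their restrictions to $D\cap\Omega$, which determine them. The class has two closure properties.

**(W1)** If $W_k\in\mathcal W(D)$ are locally uniformly bounded on $D$ and converge locally uniformly on $D\cap\Omega$, then the limit is in $\mathcal W(D)$. Indeed, by the Brelot–Cartan theorem, $\limsup W_k$ agrees outside a polar set with a subharmonic function.

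**(W2)** If $W\in\mathcal W(D)$ and $s\ge0$ is harmonic on $\Omega$, then $(W-s)^+\in\mathcal W(D)$. To see this, choose locally a subharmonic $p\le0$, not identically $-\infty$, equal to $-\infty$ on the exceptional polar set. Then $(W-s+\varepsilon p)^+$, extended by zero off $\Omega$, is subharmonic. Let $\varepsilon\downarrow0$ and apply Brelot–Cartan.

Call $\Omega$ *tame* if there are an open set $Q^*$ with $Q\subset Q^*\Subset Z$ and a constant $C$ such that
$$u\in S,\quad W\in\mathcal W(Q^*),\quad W\le u\text{ on }Q^*\cap\Omega\quad\Longrightarrow\quad W\le Cu(o)\text{ on }Q\cap\Omega.\tag{5}$$
Put $r=1+\operatorname{diam}Q^*$. Translating (5) by $\Gamma$ and using (3), we get:

**(W3)** Let $\Omega$ be tame and let $A>0$. The functions in $\mathcal W(D)$ that are dominated by some $u\in S$ with $u(o)\le A$ are locally uniformly bounded on $\{z:\operatorname{dist}(z,Z\setminus D)>r\}$.

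**Lemma 4.** *In each of the following cases, $\Omega$ is tame and has a hole.*

*(i) We are in (L) or (T), and $Q$ lies in an open set $N\Subset Z$ with $\partial N\subset\Omega$.*

*(ii) We are in (L) or (P), and $\Omega=\mathbb H\setminus E$ is invariant under a Fuchsian group $G\supset\Gamma$. Moreover $E\neq\emptyset$, and its components are compact and finite in number modulo $G$.*

*Proof.* (i) The set $N$ is a hole. Take $Q^*\supset\overline N$, and use (3) on $\partial N$ together with the maximum principle.

(ii) In the hyperbolic metric $d_{\mathbb H}$ of $\mathbb H$, the components of $E$ have bounded diameters and mutual distances at least $3\rho$, for some $\rho>0$. Let $P_j$ be their open $\rho$-neighbourhoods. These are holes. The sets $\partial P_j$ have uniformly bounded diameters for $d$, and $\lambda_\Omega\le C\lambda_{\mathbb H}$ outside $\bigcup P_j$.

To join two points of $\mathbb H\setminus\bigcup P_j$ within $\Omega$, follow the $\mathbb H$-geodesic between them. Replace the part between the first and last visits to each $\overline{P_j}$ by a path of bounded $d$-length. Consecutive detours are at least $\rho$ apart. Hence
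$$d(o,z)\le C\big(1+d_{\mathbb H}(o,z)\big)\qquad\Big(z\in\mathbb H\setminus\bigcup P_j\Big).$$

Let $Q'\Subset Z$ be an open neighbourhood of $Q$. Let $Q^*\Subset Z$ contain $Q'$ and every $\overline{P_j}$ that meets $Q'$. On $Q^*\cap\mathbb H$ we have $d_{\mathbb H}(o,z)\le C+\log(1/y)$. For $W$ as in (5), inequality (3) now gives
$$W\le Cu(o)|y|^{-m}\quad\text{outside }\bigcup P_j,$$
with fixed $C$ and $m$. The maximum principle on each $P_j$ extends this bound to all of $Q'$, with a larger $C$.

By the Levinson–Sjöberg theorem in Domar's form [D], the subharmonic functions on $Q'$ that are majorized by $|y|^{-m}$ are uniformly bounded above on compact subsets. This gives (5). ∎

### 6.2 A Liouville theorem

**Lemma 5.** *In (L) or (T), let $\Omega$ be tame and let $J\subset\Omega$ be compact. Let $u,v\in S$. Suppose that $W=(u-v)^+$ belongs to $\mathcal W(Z)$ and has a zero on $\gamma J$ for every $\gamma\in\Gamma$. Then $W\equiv0$.*

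*Proof.* Suppose not. For $U\in\mathcal W(Z)$ and a positive function $s$ on $\Omega$ satisfying the second inequality in (3), put
$$\|U\|_s=\sup_{\gamma\in\Gamma}\ \frac{\sup_{\gamma Q\cap\Omega}U}{s(\gamma o)} .$$
Let $Q'$ be the closed flat $1$-neighbourhood of $Q$. It is covered by finitely many translates of $Q$. So $U\le C_1\|U\|_s\,s(\gamma o)$ on $\gamma Q'\cap\Omega$, with $C_1$ independent of $U$, $s$ and $\gamma$.

Choose a compact $K\subset\Omega$ on which $W\not\equiv0$, so large that $(Q'\cap\Omega)\setminus K$ has flat area at most $\pi/(2C_1)$. The sub-mean value inequality on flat unit discs gives
$$\sup_{\gamma Q\cap\Omega}U\le\sup_{\gamma K}U+\tfrac12\|U\|_s\,s(\gamma o).$$
Using (3) on $K$, we get a constant $C_2$, independent of $U$ and $s$, such that
$$\|U\|_s<\infty\quad\Longrightarrow\quad\|U\|_s\le C_2\sup_{\Gamma K}U/s.\tag{6}$$

For $n\ge2$, put $s_n=u+n$ and $\theta_n=\sup_{\Gamma K}W/s_n\in(0,1]$. By tameness, $\|W\|_{s_n}<\infty$. So $\|W\|_{s_n}\le C_2\theta_n$. Choose $z_n\in K$ and $\gamma_n\in\Gamma$ with $(W/s_n)(\gamma_nz_n)\ge(1-1/n)\theta_n$. Define
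$$\hat s_n=\frac{s_n\circ\gamma_n}{s_n(\gamma_no)},\qquad \hat w_n=\frac{(u-v)\circ\gamma_n}{\theta_n\,s_n(\gamma_no)} .$$

The functions $\hat s_n$ satisfy (3), $\hat s_n(o)=1$ and $0\le\Delta\hat s_n\le1/n$. So a subsequence converges to a positive harmonic function $s$ on $\Omega$.

Next, $\|\hat w_n^+\|_{\hat s_n}\le C_2$. So the $\hat w_n$ are uniformly bounded above on the part of $\Omega$ in any compact subset of $Z$. Also $\hat w_n(z_n)>0$, and $\Delta\hat w_n=V_n\hat w_n$ with $0<V_n\le2$. Apply the inhomogeneous Harnack inequality to a local upper bound minus $\hat w_n$. It shows that the $\hat w_n$ are locally uniformly bounded in $\Omega$. By interior estimates, a further subsequence converges locally uniformly to a function $\hat w$.

By (W1), $\hat w^+\in\mathcal W(Z)$. We also have $\|\hat w^+\|_s\le C_2$, and $\hat w^+\le s$ on $\Gamma K$ with equality at a point of $K$. By (W2), we may apply (6) to $(\hat w^+-s)^+$. This gives $\hat w^+\le s$ on all of $\Omega$.

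The subharmonic function $\hat w^+-s$ thus attains its maximum $0$ in $\Omega$. Hence $\hat w^+\equiv s>0$. But every $\hat w_n^+$ has a zero on $J$, and therefore so does $\hat w^+$. This is a contradiction. ∎

### 6.3 Approximation by solutions vanishing at infinity

Let $S_0$ be the set of $v\in S$ such that $v(z)\to0$ as $z\in\Omega$ leaves all compact subsets of $Z$. The next result replaces Runge's theorem.

**Proposition 6.** *In (L), (T) or (P), if $\Omega$ is tame and has a hole, then $S_0$ is dense in $S$.*

*Proof.* Fix $u\in S$ and an exhaustion of $\Omega$ by smoothly bounded domains $\Omega_k\Subset\Omega$.

**Step 1: cutting off.** Fix a large $R$ and holes $N_1,\dots,N_n$. Let $\chi:Z\to[0,1]$ be continuous, compactly supported and equal to $1$ on $B_R$. For $t\in[0,\infty)^n$, let $v_{k,t}$ solve (2) on $\Omega_k$ with boundary values
$$\chi u+\sum_i t_i\operatorname{dist}(\cdot,Z\setminus N_i).$$
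Take $k$ so large that $\Omega_k$ contains $o$ and all $\partial N_i$. Then each $N_i$ meets $\partial\Omega_k$. By (F2), $v_{k,t}$ is continuous in $t$, and it tends to $\infty$ locally uniformly on $\Omega_k$ as $\max_i t_i\to\infty$.

*Claim.* Suppose the parameters are chosen so that $v_k=v_{k,t(k)}$ satisfies
$$v_k(o)\le u(o),\qquad v_k\le u+A\ \text{ outside }\bigcup N_i,\tag{7}$$
with $A\geq 0$ independent of $k$. Then a subsequence converges to some $v^R\in S_0$ with $(u-v^R)^+\in\mathcal W(B_{R-r})$.

Convergence to some $v^R\in S$ follows from (F1). The functions $(u-v_k)^+$, extended by zero off $\Omega_k$, lie in $\mathcal W(B_R)$ and are at most $u$. So (W3) and (W1) give $(u-v^R)^+\in\mathcal W(B_{R-r})$.

Let $D$ be the complement of a closed ball containing $\operatorname{supp}\chi$ and the holes. The functions $(v_k-A)^+$, extended by zero, lie in $\mathcal W(D)$, are at most $u$ there, and have bounded support. By (W3), they are uniformly bounded on $\partial B_{R'}$ for a large $R'$. By the maximum principle, they are uniformly bounded outside $B_{R'}$. Hence $v^R$ is bounded outside $B_{R'}$.

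Finally, $d(z,\Omega\cap B_{R'})\to\infty$ as $z$ leaves all compact subsets of $Z$. To see this, compare with the complete hyperbolic metric of $Z$ minus two points outside $\Omega\cup\overline{B_{R'}}$. Now (F3) gives $v^R\in S_0$, proving the claim.

**Step 2: settings (L) and (T).** Take a hole $N$. Removing finitely many points, we may assume that $N\cap\Gamma o=\emptyset$. Let $N_1,\dots,N_n$ be all its translates contained in $B_R$. For fixed $k$, put
$$m_i(t)=\max_{\partial N_i}\,(v_{k,t}-u).$$
Choose $T>0$ so large that $m_i(t)>0$ whenever $t_i=T$. By Brouwer's theorem, the self-map
$$t\mapsto\big(\min\{T,(t_i-m_i(t))^+\}\big)_{i=1}^n$$
of $[0,T]^n$ has a fixed point $t(k)$. At this point no $t_i$ equals $T$. Therefore
$$m_i\ge0\ \text{ for all }i,\qquad m_i=0\ \text{ whenever }t_i>0.$$
The comparison principle now gives $v_k\le u$ outside $\bigcup_{t_i>0}N_i$, and in particular at $o$. So (7) holds with $A=0$. The resulting $v^R\in S_0$ satisfies $v^R(o)\le u(o)$, and $v^R\ge u$ at some point of each $\partial N_i$.

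Let $R\to\infty$. A subsequence of $v^R$ converges to some $v\in\overline{S_0}$ with $v(o)\le u(o)$. By (W3) and (W1), $(u-v)^+\in\mathcal W(Z)$. This function has a zero on $\gamma\,\partial N$ for every $\gamma\in\Gamma$. Lemma 5 gives $v\ge u$, and then (F1) gives $v=u$.

**Step 3: setting (P).** Use a single hole $N$, translated so that it misses $B_R$. Since $v_{k,0}\le u$, we can choose $t(k)$ with $v_k(o)=u(o)$. By Harnack's inequality, $v_k\le A$ on $\partial N$ for all large $k$, with $A$ independent of $k$. By the maximum principle, $(v_k-u)^+\le A$ outside $N$. So (7) holds.

The bounded functions $(v_k-u)^+$, extended by zero, lie in $\mathcal W(B_R)$. We thus obtain $v^R\in S_0$ with $v^R(o)=u(o)$ and $(u-v^R)^\pm\in\mathcal W(B_{R-r})$. These two functions are dominated by $u$ and $v^R$ respectively.

Let $R\to\infty$ and use (W3) and (W1). We get $v\in\overline{S_0}$ with
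$$v(o)=u(o),\qquad W_\pm:=(u-v)^\pm\in\mathcal W(\mathbb C).$$
Suppose $v\ne u$. By (F1), neither $W_+$ nor $W_-$ vanishes identically.

We show that $W_\pm$ grow at most linearly. Let $\sigma$ be associated with $u$ as in Lemma 3. A nonnegative superharmonic function dominates the Poisson integral of its values on a horizontal line. Hence, uniformly for $b\le y\le\rho$,
$$\int_{-\rho}^{\rho}u(x+iy)\,dx\le C\rho\,\sigma(2i\rho)=O(\rho^2).$$
The same estimate holds for $v$. At points of $\Omega$ with $y\le b$, tameness and (3) give $W_\pm(x+iy)\le C(u+v)(x+ib)$. So the area integral of $W_\pm$ over $\{|z|<\rho\}$ is $O(\rho^3)$. The sub-mean value inequality yields $W_\pm(z)=O(|z|)$.

The subharmonic functions $W_\pm$ vanish on the open lower half-plane, hence also on $\mathbb R$. By the Phragmén–Lindelöf principle, the positive numbers $\alpha_\pm=\sup_{\mathbb H}W_\pm/y$ are finite. A harmonic function between $0$ and $y$ on $\mathbb H$ is a multiple of $y$. So the least harmonic majorant of each of $W_\pm/\alpha_\pm$ is $y$, and that of their sum is $2y$.

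But $W_+W_-=0$ almost everywhere, so the sum is at most $y$. This contradiction proves $v=u$. ∎

**Corollary 7.** *Under the hypotheses of Proposition 6, $\Gamma$ acts topologically transitively on $S$. Hence $\Lambda_{-1}(\Omega)$ contains a universal metric.*

*Proof.* Let $u,v\in S_0$ and let $\varepsilon>0$ be small. For all large $R$, both functions are at most $\varepsilon$ outside $B_R$. Choose $\gamma\in\Gamma$ with $\gamma B_R\cap B_R=\emptyset$. Then $\min(u,v\circ\gamma^{-1})\le\varepsilon$ on $\Omega$. Lemma 2 gives $w\in S$ with
$$|w-u|\le(C_0+1)\varepsilon,\qquad|w\circ\gamma-v|\le(C_0+1)\varepsilon\qquad\text{on }B_R\cap\Omega .$$
Since $S_0$ is dense in $S$, the action is topologically transitive. ∎

## 7. Proof of Theorem C(a) and (c)

**(a)** In the lattice case, join $o$ by paths in $\Omega$ to its translates by two generators. Concatenating translates of these paths gives a closed curve in $\Omega$ that follows the boundary of a large parallelogram and winds once around $Q$. Let $N$ be the set of points with nonzero winding number.

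In the other case, let $J$ be the given Jordan curve, and let $N$ be the region between $\kappa^{-n}J$ and $\kappa^nJ$ for large $n$. In both cases Lemma 4(i) and Corollary 7 apply.

**(c), necessity.** Put $G=\operatorname{Aut}(\Omega)$. If $G$ is compact, a dense orbit is all of $S$. Since $0\in S$ is a fixed point, this forces $S=\{0\}$. But $S\ne\{0\}$: restrict to $\Omega$ the hyperbolic metric of a $(2,\infty,\infty)$ orbifold structure on $\hat{\mathbb C}$ whose three special points lie outside $\Omega$. Together with (b), this proves necessity.

**(c), sufficiency.** Let $G$ be noncompact and $\Omega$ not exceptional. The simply connected case is [PR, Theorem 1.6]. Doubly connected hyperbolic domains have compact automorphism groups. So we may assume that $\Omega$ has connectivity at least three. Then $G$ is infinite and acts properly discontinuously.

By Maskit's theorem [Ma], every plane domain is conformally equivalent to one whose conformal automorphisms are all Möbius transformations. We may therefore assume that $G$ is a Kleinian group. Its limit set $\mathcal L$ is nonempty and disjoint from $\Omega$.

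Suppose some loxodromic element has its fixed points in different components of $\hat{\mathbb C}\setminus\Omega$. Move them to $0$ and $\infty$. A Jordan curve in $\Omega$ separates them, so (a) applies.

Otherwise $\mathcal L$ lies in a single component $E_0$ of $\hat{\mathbb C}\setminus\Omega$. This is clear if $G$ is elementary. If $G$ is nonelementary, it holds because loxodromic fixed point pairs are dense in $\mathcal L\times\mathcal L$ [Be, §5.3], and lying in different components of a compact set is an open condition. Thus $\Omega_0=\hat{\mathbb C}\setminus E_0$ is a $G$-invariant simply connected domain. The set $E=\Omega_0\setminus\Omega$ is nonempty, and its components are compact.

These components are finite in number modulo $G$. Indeed, $n$ inequivalent components have disjoint compact images in $\Omega_0/G$. Each component has arbitrarily small neighbourhoods with boundary in $\Omega$. Projecting their intersections with $\Omega$ gives $n$ disjoint open subsets of $\Omega/G$ that have compact boundary and are not relatively compact. So $\Omega/G$ has at least $n$ ends, which bounds $n$.

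If $E_0$ is a point, move it to $\infty$. Then $G$ is an infinite discrete group of Euclidean motions, so it has a finite index translation subgroup of rank one or two. In rank one, $E$ lies in a strip and $\Omega$ is exceptional, which we excluded. In rank two, (a) applies.

If $E_0$ is not a point, map $\Omega_0$ conformally onto $\mathbb H$. Then $G$ becomes an infinite Fuchsian group. Either it contains a hyperbolic element, or it is cyclic and parabolic. After conjugation, we are in setting (L) in the first case. In the second case $E$ has bounded height, and we are in setting (P). Lemma 4(ii) and Corollary 7 complete the proof. ∎
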